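\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Mob}{\mathcal M}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\title{Preservers of P-matrices: arbitrary functions and sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A16, 15B48}
\keywords{P-matrix, matrix function, fractional linear function, complete Bernstein function}

\begin{document}
\begin{abstract}
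We determine all functions $f:(0,\infty)\to\R$ that send P-matrices with
distinct positive eigenvalues to P-matrices in every order. With no
regularity assumption, they are the fractional linear functions with
nonnegative coefficients. In any single order $n\ge4$, every other
preserver lies between two positive constants. Xie obtained these
conclusions for complete Bernstein functions. For that class we also solve
the problem in order four: apart from affine functions, the preservers are
the functions $a+\int z/(z+s)\,\mu(ds)$ whose moments satisfy
$\sqrt{M_1M_{-1}}\le2a+M_0<\infty$. Finally, let $c_n$ be the best constant
in Xie's sufficient condition $a>c_n\sqrt{M_rM_{-r}}$,
$r=\lfloor n/2\rfloor-1$. We prove that $c_4=1/2$, that $c_5=1$, and that
$c_n$ has exactly linear order of growth.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pn$ be the set of P-matrices of order $n$, that is, of real matrices
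with positive principal minors. Let $\Pn^+$ consist of those with $n$
distinct positive eigenvalues. For
$A=V\diag(\lambda_1,\ldots,\lambda_n)V^{-1}\in\Pn^+$, the matrix
\[
 f(A)=V\diag(f(\lambda_1),\ldots,f(\lambda_n))V^{-1}
\]
is defined for every function $f:(0,\infty)\to\R$.

Inversion, positive scaling, and addition of positive multiples of the
identity all map $\Pn$ into itself. Their compositions are fractional
linear functions; compare Fallat and Tsatsomeros~\cite{FT}. Mondal,
Sivakumar, and Tsatsomeros~\cite{MST} asserted the same property for $z^t$,
$0<t<1$. Xie~\cite{X} disproved this in every order $n\ge4$ and went on to
study complete Bernstein functions. He showed that such a function
preserves all orders only if it is fractional linear
\cite[Corollary~2.7]{X}. One order $n\ge4$ is enough for this conclusion
when the function vanishes at zero or is unbounded
\cite[Theorem~2.5 and Corollary~2.6]{X}. Both arguments start from a
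positive representing measure. We ask whether any hypothesis on the
function is needed. For the corresponding questions about M-matrices and
totally nonnegative matrices, see \cite{BCN} and \cite{X2}.

In a fixed order there are further preservers. By \cite[Theorem~2.9]{X},
a bounded complete Bernstein function becomes a preserver after adding a
large constant exactly when two moments of its measure are finite. That
theorem gives an explicit necessary bound for the added constant. Its
sufficient bound contains a factor which depends on $n$ and is obtained by
compactness. We ask when the necessary bound is exact, and how large that
factor must be.

\section{Preserving functions and constant terms}

We write $A[J]$ for the principal submatrix on an index set $J$, and put
\[
 K_s(A)=A(A+sI)^{-1},\qquad w(s)=\max(s,s^{-1})\qquad(s>0).
\]
If $A\in\Pn$ and $J\ne\varnothing$, expansion in principal minors gives
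\begin{equation}\label{eq:unit}
 0<\det K_s(A)[J]
 =\frac{\sum_{J'\supseteq J}\det A[J']\,s^{n-|J'|}}{\det(A+sI)}<1.
\end{equation}
Let $\Mob$ be the set of functions
\[
 \frac{k_1z+k_2}{k_3z+k_4},\qquad
 k_i\ge0,\quad k_1+k_2>0,\quad k_3+k_4>0.
\]

\begin{theorem}\label{thm:all}
Let $f:(0,\infty)\to\R$ be any function. Then $f(\Pn^+)\subseteq\Pn$ for
every $n$ if and only if $f\in\Mob$. In that case $f(\Pn)\subseteq\Pn$ for
every $n$.
\end{theorem}

\begin{theorem}\label{thm:fixed}
Fix $n\ge4$, and let $f:(0,\infty)\to\R$ be any function with
$f(\Pn^+)\subseteq\Pn$. Then either $f\in\Mob$, or
$0<\inf f\le\sup f<\infty$.
\end{theorem}

For $f(z)=z^t$, Theorem~\ref{thm:fixed} leaves only $t=-1,0,1$, as in
\cite[Theorem~2.1]{X}. The restriction $n\ge4$ is needed, because by that
theorem $\sqrt z$ preserves $\mathcal P_3$.

A complete Bernstein function has the form
\begin{equation}\label{eq:cbf}
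 f(z)=a+bz+g_\mu(z),\qquad
 g_\mu(z)=\int_{(0,\infty)}\frac{z}{z+s}\,\mu(ds),
\end{equation}
where $a,b\ge0$, $\mu\ge0$, and $\int(1+s)^{-1}\mu(ds)<\infty$. It acts on
all of $\Pn$, with $g_\mu(A)=\int K_s(A)\,\mu(ds)$. We use one result of
Xie~\cite[Theorem~2.5]{X}: for such an $f\ne0$ and every $A\in\Pn$,
\begin{equation}\label{eq:outer}
 \det f(A)[J]>0\qquad(|J|=1,\ n-1,\ n).
\end{equation}
For $n\ge4$ and $\mu\ne0$, put
\[
 M_t=\int s^t\,\mu(ds),\qquad r=\lfloor n/2\rfloor-1,\qquad
 R=\sqrt{M_rM_{-r}}\in[M_0,\infty].
\]

\begin{theorem}\label{thm:four}
A nonzero function \eqref{eq:cbf} preserves $\mathcal P_4$ if and only if
either $\mu=0$, or
\[
 b=0\quad\text{and}\quad\sqrt{M_1M_{-1}}\le2a+M_0<\infty.
\]
More generally, let $n\ge4$ be even, $a\ge0$, and $0<M_0<\infty$. All
principal minors of order two of $aI+g_\mu(A)$ are positive for every
$A\in\Pn$ if and only if $R\le2a+M_0$.
\end{theorem}

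Necessity is due to Xie~\cite[Proposition~8.2]{X}; the new part is
sufficiency. For example, $a+z/(z+1)+z/(z+2)$ preserves $\mathcal P_4$
exactly when $a\ge3\sqrt2/4-1$.

Let $c_n$ be the least constant such that $a+g_\mu$ preserves $\Pn$ whenever
$\mu\ne0$ and $a>c_nR$. The sufficiency part of \cite[Theorem~2.9]{X} says
that $c_n<\infty$.

\begin{theorem}\label{thm:constant}
We have $c_4=1/2$ and $c_5=1$. There is an absolute constant $C$ such that
\[
 \frac n{200}\le c_n\le Cn\qquad(n\ge4).
\]
\end{theorem}

Thus the condition $R\le2a+M_0$ is not sufficient in order five or in any
large order. For $n\ge5$ we do not determine the least admissible $a$ for
each individual measure. We also do not classify, in a fixed order, the
general functions in the second alternative of Theorem~\ref{thm:fixed}.

\section{Pencils with nonnegative determinants}

Call a pair $(E,F)$ of real matrices of order $n$ \emph{admissible} if
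$\det(F+E\diag(s_1,\ldots,s_n))$ is a nonzero polynomial with nonnegative
coefficients. For $s>0$ and $0<\alpha<\beta$, put
\[
 p(s)=\det(F+sE),\qquad K(s)=(F+sE)^{-1}F,\qquad
 A_{\alpha\beta}=(E+F)^{-1}(\alpha E+\beta F).
\]
Let $\mathcal R\subset C[0,\infty]$ be the real span of the linearly
independent functions $1$ and $s\mapsto x/(s+x)$, $x>0$. Given $\alpha,\beta$
and any function $f$ on $(0,\infty)$, define a linear functional $\Lambda$
on $\mathcal R$ by
\begin{equation}\label{eq:Lambda}
 \Lambda(1)=f(\beta)-f(\alpha),\qquad
 \Lambda\Bigl(\frac x{s+x}\Bigr)
 =f\Bigl(\frac{\alpha+\beta x}{1+x}\Bigr)-f(\alpha).
\end{equation}

\begin{lemma}\label{lem:pencil}
For an admissible pair, $A_{\alpha\beta}\in\Pn$, $0\le K_{ii}(s)\le1$, and
\begin{equation}\label{eq:approx}
 K_s(A_{\alpha\beta})=\frac\alpha{\alpha+s}I+
 \Bigl(\frac\beta{\beta+s}-\frac\alpha{\alpha+s}\Bigr)
 K\Bigl(\frac{\alpha+s}{\beta+s}\Bigr).
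\end{equation}
If $\deg p\ge n-1$ and all roots of $p$ are real and simple, then
$A_{\alpha\beta}\in\Pn^+$ and
\begin{equation}\label{eq:calculus}
 f(A_{\alpha\beta})=f(\alpha)I+\Lambda(K),
\end{equation}
where $\Lambda$ acts entrywise.
\end{lemma}

\begin{proof}
Write $\det(F+E\diag(s_i))=\sum_J\pi_J\prod_{i\in J}s_i$. Then
\[
 p(1)\det(A_{\alpha\beta}+\diag(t_i))
 =\sum_J\pi_J\prod_{i\in J}(\alpha+t_i)\prod_{i\notin J}(\beta+t_i).
\]
Every squarefree monomial has a positive coefficient, so
$A_{\alpha\beta}\in\Pn$. Cramer's rule gives
$p(s)K_{ii}(s)=\sum_{J\not\ni i}\pi_Js^{|J|}$. Formula~\eqref{eq:approx}
follows from $(F+sE)^{-1}E=(I-K(s))/s$.

Put $X=K(1)$. Then
\[
 A_{\alpha\beta}=\alpha I+(\beta-\alpha)X,\quad
 K(s)=(X+s(I-X))^{-1}X,\quad p(s)=p(1)\det(X+s(I-X)).
\]
The eigenvalues of $X$ are therefore the numbers $x/(1+x)$ with $p(-x)=0$,
together with $1$ if $\deg p=n-1$. Under the stated hypothesis they are
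distinct and lie in $[0,1]$. On the corresponding eigenvectors $K(s)$ acts
as $x/(s+x)$ or $1$. This proves \eqref{eq:calculus}.
\end{proof}

As $\alpha\to0$ and $\beta\to\infty$, the right side of \eqref{eq:approx}
tends to $K(s)$. Hence, if $\mu$ has finite support and $a+g_\mu$ preserves
$\Pn$, then
\begin{equation}\label{eq:limit}
 aI+\int K(s)\,\mu(ds)\quad\text{has nonnegative principal minors.}
\end{equation}

Let $u_i,v_i$, $1\le i\le n$, be nonzero polynomials of degree at most one
with nonnegative coefficients. The \emph{cyclic pencil} $F+sE$ has $i$th
column $u_ie_i-v_ie_{i+1}$, where $e_{n+1}=-e_1$. With a separate variable
in each column, its determinant is $\prod u_i(s_i)+\prod v_i(s_i)$, so it
is admissible. Multiplication verifies that
\[
 p(s)\bigl((F+sE)^{-1}\bigr)_{ik}=
 \begin{cases}
 \phantom{-}u_1\cdots u_{k-1}\;v_k\cdots v_{i-1}\;u_{i+1}\cdots u_n,&i\ge k,\\
 -v_1\cdots v_{i-1}\;u_{i+1}\cdots u_{k-1}\;v_k\cdots v_n,&i<k.
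 \end{cases}
\]
Take $(u_1,v_1)=(1,s)$ and fix $1<j<n$. Let $U,V$ be the products of
$u_l,v_l$ over $1<l<j$, and let $U',V'$ be the products over $l>j$.
If $(u_j,v_j)=(s,1)$, then $Fe_1=e_1$ and $Fe_j=-e_{j+1}$, so
\begin{equation}\label{eq:plus}
 p=s(UU'+VV'),\qquad
 K[\{1,j\}]=\frac1{UU'+VV'}\begin{pmatrix}UU'&UV'\\VU'&VV'\end{pmatrix}.
\end{equation}
If $(u_j,v_j)=(1,s)$, then $Fe_j=e_j$, so
\begin{equation}\label{eq:minus}
 p=UU'+s^2VV',\qquad K_{j1}=\frac{sVU'}p,\qquad K_{1j}=-\frac{sUV'}p.
\end{equation}

\section{A test with four eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Direct sums with diagonal matrices show that the hypothesis holds in all
smaller orders. In particular $f>0$. For $0<\xi<\eta$ and $0<t<\xi+\eta$,
there is a matrix $A\in\mathcal P_2^+$ with eigenvalues $\xi,\eta$ and
$A_{11}=t$. The entry $f(A)_{11}$ is the value at $t$ of the linear
interpolant of $f$ at $\xi,\eta$. Letting $t$ tend to $0$ and to $\xi+\eta$
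gives
\[
 \xi/\eta\le f(\eta)/f(\xi)\le\eta/\xi.
\]
Thus $\log f$ is bounded on compact subsets of $(0,\infty)$. Suppose that it
is unbounded. Both the hypothesis and $\Mob$ are invariant under replacing
$f$ by $1/f(z)$ or $f(1/z)$. We may therefore assume that
$f(\alpha_k)\to0$ for some sequence $\alpha_k\to0$.

Take distinct $\xi,\eta\in(\alpha,\beta)$ and put
\[
 x=\frac{\xi-\alpha}{\beta-\xi},\qquad
 y=\frac{\eta-\alpha}{\beta-\eta},\qquad D=(s+x)(s+y).
\]
For $0\le\theta\le x+y$, use \eqref{eq:plus} in order four with $j=3$ and
\[
 U=1,\qquad V=s,\qquad U'=xy+\theta s,\qquad V'=x+y-\theta+s.
\]
Then $p=sD$, and $K[\{1,3\}]$ has trace one. By \eqref{eq:calculus},
\begin{equation}\label{eq:fourpoint}
 0<\det f(A_{\alpha\beta})[\{1,3\}]
 =f(\alpha)f(\beta)+(x-\theta)(y-\theta)H,
\end{equation}
where $H=\Lambda(1/D)\Lambda(s^2/D)-\Lambda(s/D)^2$. Changing the basis
$1,s$ to $s+x,s+y$ in the rows of this determinant and using
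\eqref{eq:Lambda}, we find
\[
 (x-y)H=\frac{(f(\eta)-f(\alpha))(f(\beta)-f(\xi))}y
       -\frac{(f(\xi)-f(\alpha))(f(\beta)-f(\eta))}x.
\]
Fix $\xi,\eta,\beta$ and let $\alpha=\alpha_k\to0$. Then $H$ converges.
Its coefficient in \eqref{eq:fourpoint} is $xy$ for $\theta=0$ and
$-(x-y)^2/4$ for $\theta=(x+y)/2$. These have nonzero limits of opposite
signs, so $H\to0$. It follows that
\[
 \frac\xi{\beta-\xi}\cdot\frac{f(\beta)-f(\xi)}{f(\xi)}
\]
is independent of $\xi\in(0,\beta)$. Hence $1/f(\xi)=k_3+k_4/\xi$ on
$(0,\beta)$, and on $(0,\infty)$ since $\beta$ is arbitrary. Positivity of
$f$ gives $k_3,k_4\ge0$, so $f\in\Mob$.
\end{proof}

\section{Arbitrary functions in all orders}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $f\in\Mob$ and $A\in\Pn$. The product
$\det(k_3A+k_4I)\det f(A)[J]$ is the determinant whose columns come from
$k_1A+k_2I$ on $J$ and from $k_3A+k_4I$ off $J$. It is a nontrivial
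nonnegative combination of principal minors of $A$, including the empty
minor $1$. Thus $f(A)\in\Pn$.

Conversely, assume preservation in all orders and fix $0<\alpha<\beta$.
We first show that $\Lambda$ is bounded. Let $h\in\mathcal R$ satisfy
$0<h<1$ on $[0,\infty]$, and write $h=P/D$, where $D$ is monic with simple
negative roots. The polynomials $P$ and $Q=D-P$ have the degree of $D$ and
are positive on $[0,\infty)$. By P\'olya's theorem
\cite[Theorem~56]{HLP}, all their coefficients become positive after
multiplication by a high power of $1+s$. This remains true when the roots
of that power are moved slightly, so as to be distinct from each other and
from those of $D$. We may thus assume that $P,Q$ have positive coefficients
and that $D$ still has simple negative roots.

Put $n=\deg D+2$, $Q=\sum q_ks^k$, and $sP=\sum q'_ks^k$. Consider the
pencil with first column $(q_ks_1+q'_k)_{k=0}^{n-1}$ and $l$th column
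$e_l-s_le_{l-1}$ for $l\ge2$. Its determinant is
\[
 \sum_{k=0}^{n-1}(q_ks_1+q'_k)\,s_2\cdots s_{k+1}.
\]
It is admissible, with $p=sD$ and $K_{11}=h$. Hence
$f(\alpha)+\Lambda(h)>0$ by \eqref{eq:calculus}. Applying this to
$h=1/2\pm h_0$, where $\|h_0\|_\infty<1/2$, gives
$\|\Lambda\|\le f(\alpha)+f(\beta)$. The Hahn--Banach and Riesz theorems now
give a finite signed measure $\nu$ on $[0,\infty]$ with
$\Lambda(h)=\int h\,d\nu$.

Next let $\varphi=P/Q$, where now $P,Q$ have the same positive degree and
positive leading coefficients, and $(s+1)(s+2)PQ$ has simple negative roots.
Use \eqref{eq:plus} with $U=V'=Q$ and $V=U'=P$, placing one linear factor in
each $u_l$ and $v_l$. Then $p=2sPQ$. Use also \eqref{eq:minus} with the same
factors and one extra last column $(u_n,v_n)=(3s+2,1)$. Then
$p=(s+1)(s+2)PQ$. In both cases $\deg p=n-1$, so \eqref{eq:calculus}
applies. The diagonal entries of $f(A_{\alpha\beta})$ lie in $(0,B]$, where
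$B=f(\alpha)+\|\Lambda\|$. Positivity of the minor on $\{1,j\}$ gives
\begin{equation}\label{eq:twosigns}
 \epsilon\int\varphi\chi_1\,d\nu\int\varphi^{-1}\chi_2\,d\nu\le B^2
\end{equation}
for each of the triples
\[
 (\epsilon,\chi_1,\chi_2)=\Bigl(1,\frac12,\frac12\Bigr),\qquad
 \Bigl(-1,\frac{s(3s+2)}{(s+1)(s+2)},\frac{s}{(s+1)(s+2)}\Bigr).
\]
The uniform closure of the functions $\log\varphi$ is an additive group
containing the constants. It contains
\[
 \frac t{s+x}=\lim_{N\to\infty}N\log\frac{s+x+t/N}{s+x}
 \qquad(t\in\R,\ x>0),
\]
so it contains the closure of $\mathcal R$. That closure is an algebra, and
equals $C[0,\infty]$ by the Stone--Weierstrass theorem. Therefore
\eqref{eq:twosigns} holds for every positive $\varphi\in C[0,\infty]$.

Suppose that the support of $\nu$ has two points in $(0,\infty)$. Choose
continuous $\psi_1,\psi_2\ge0$ with disjoint compact supports in $(0,\infty)$
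and $m_i=\int\psi_i\,d\nu\ne0$. Take the triple with $\epsilon m_1m_2>0$ and
put
\[
 \varphi=\frac{1+T\psi_1/\chi_1}{1+T\psi_2/\chi_2}.
\]
As $T\to\infty$, the two integrals in \eqref{eq:twosigns} are $Tm_1+O(1)$
and $Tm_2+O(1)$, a contradiction.

The restriction of $\nu$ to $(0,\infty)$ is thus a multiple of a point mass.
By \eqref{eq:Lambda}, $f$ is a rational function of degree at most one on
$(\alpha,\beta)$. This holds for every such interval, hence on $(0,\infty)$.
Since $f$ is finite and positive there, it belongs to $\Mob$.
\end{proof}

\section{Principal minors of order two}

We use the sign criterion of Fiedler and Pt\'ak~\cite{FP}: if $A\in\Pn$ and
$Z\in\R^n$ is nonzero, then $Z_i(AZ)_i>0$ for some $i$.

\begin{lemma}\label{lem:cover}
Let $A\in\Pn$ and $s,t>0$, and let $x,x'$ be supported on $\{1,2\}$. Put
\[
 Z=(A+sI)^{-1}x,\qquad Z'=(A+tI)^{-1}x',\qquad
 Q_i(c)=(Z+cZ')_i(AZ+cAZ')_i.
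\]
Suppose that $Z_1(AZ)_1<0$ and $Z'_2(AZ')_2<0$. Then $Q_i$ has roots
$-a_i<0<b_i$ for $i=1,2$, and there are integers $j,k\ge0$ with
\[
 a_1/a_2\le w(s/t)^j,\qquad b_1/b_2\le w(s/t)^k,\qquad j+k\le n-2.
\]
\end{lemma}

\begin{proof}
For $l\ge3$ we have $Q_l(c)=-(Z_l+cZ'_l)(sZ_l+ctZ'_l)$. Hence $\{Q_l>0\}$
is empty, or is an interval on one side of zero whose endpoints have ratio
$w(s/t)$. The sign criterion for $Z$ and $Z'$ gives $Z_2(AZ)_2>0$ and
$Z'_1(AZ')_1>0$. Therefore the roots are as stated, and $Z,Z'$ are linearly
independent.

Both $Q_1$ and $Q_2$ are nonpositive on the possibly empty intervals
$[-a_1,-a_2]$ and $[b_2,b_1]$. By the sign criterion, these intervals are
covered by the $n-2$ sets $\{Q_l>0\}$. Let $j$ and $k$ count the nonempty
sets on the two sides of zero, and compare logarithmic lengths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
We begin with the second assertion, so $n=2r+2$. For necessity, take
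$U=V'=1$ and $V=U'=s^r$ in \eqref{eq:plus}. Then
\[
 K(s)[\{1,r+2\}]=\frac12\begin{pmatrix}1&s^{-r}\\s^r&1\end{pmatrix}.
\]
Integrate \eqref{eq:approx} and let $\alpha\to0$, $\beta\to\infty$.
Dominated convergence on the diagonal and Fatou's lemma off the diagonal
give $(a+M_0/2)^2\ge R^2/4$.

For sufficiency, put $N=2a+M_0$ and first assume $R<N$. This inequality
persists when $a$ increases, and each minor is positive for large $a$. It
is therefore enough to show that no minor of order two vanishes. Suppose
that $(aI+g_\mu(A))[\{1,2\}]$ is singular. Its diagonal entries are positive,
so a null vector has two nonzero coordinates. After a diagonal similarity
of $A$, we may take it to be $(1,1)$. Put
\[
 x=e_1+e_2,\qquad y_i(s)=1-2(K_s(A)x)_i,\qquad q_i=1-y_i^2\qquad(i=1,2).
\]
Then
\begin{equation}\label{eq:mean}
 \int y_1\,d\mu=\int y_2\,d\mu=N>M_0.
\end{equation}
In particular, both sets $\Sigma_i=\{s:q_i(s)<0\}$ are nonempty. For
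$Z=(A+sI)^{-1}x$ we have $q_i(s)=4sZ_i(AZ)_i$, so the sign criterion gives
$\max(q_1,q_2)>0$. Define $\gamma=\sqrt{-q_1/q_2}$ on
$\Sigma_1\cup\Sigma_2$. For $s\in\Sigma_1$ and $t\in\Sigma_2$,
Lemma~\ref{lem:cover} with $x'=x$ gives
\[
 \frac{\gamma(s)^2}{\gamma(t)^2}=\frac{a_1b_1}{a_2b_2}\le w(s/t)^{2r},
\]
because $a_ib_i=-tq_i(s)/(sq_i(t))$. Consequently
\[
 \lambda(t)=\sup_{s\in\Sigma_1}\gamma(s)w(s/t)^{-r}\qquad(t>0)
\]
is positive and finite, and satisfies $\lambda(s)/\lambda(t)\le w(s/t)^r$ for
all $s,t$. Moreover $\lambda\ge\gamma$ on $\Sigma_1$ and $\lambda\le\gamma$
on $\Sigma_2$. Thus $q_1/\lambda+\lambda q_2\ge0$ everywhere.

Put $P=\int\lambda\,d\mu$ and $Q=\int\lambda^{-1}d\mu$. Symmetrization gives
\[
 PQ=\iint\cosh\Bigl(\log\frac{\lambda(s)}{\lambda(t)}\Bigr)\mu(ds)\mu(dt)
 \le\iint\cosh\Bigl(r\log\frac st\Bigr)\mu(ds)\mu(dt)=R^2.
\]
On the other hand, \eqref{eq:mean} and the Cauchy--Schwarz inequality give
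\[
 P+Q\ge\int\Bigl(\frac{y_1^2}\lambda+\lambda y_2^2\Bigr)d\mu
 \ge\frac{N^2}P+\frac{N^2}Q.
\]
Hence $N^2\le PQ\le R^2$, a contradiction.

Now let $R=N$ and $f=a+g_\mu$. Choose $\varepsilon>0$ with
$A-\varepsilon I\in\Pn$, and write
\[
 f(z+\varepsilon)=f(\varepsilon)
 +\int\frac z{z+s+\varepsilon}\cdot\frac s{s+\varepsilon}\,\mu(ds).
\]
This shift strictly increases $N=f(0+)+f(\infty)$. It decreases the masses
and contracts the ratios $s/t$, so the double integral above shows that it
does not increase $R$. The strict case, applied to $A-\varepsilon I$,
completes the proof of the second assertion.

For $n=4$, the other minors are positive by \eqref{eq:outer}, and affine
functions \eqref{eq:cbf} lie in $\Mob$. If $b>0$ or $M_0=\infty$, a
preserver is unbounded at infinity. It is then affine by
Theorem~\ref{thm:fixed}, so $\mu=0$.
\end{proof}

\begin{proposition}\label{prop:small}
We have $c_4=1/2$ and $c_5=1$.
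\end{proposition}

\begin{proof}
In both orders $r=1$. In order four the least admissible constant is
$(R-M_0)/2$, and $R/M_0$ can be arbitrarily large. Thus $c_4=1/2$.

Let $A\in\mathcal P_5$, write $K_s=K_s(A)$, and put
$k(s,t)=(K_s)_{12}(K_t)_{21}$. We claim that $k(s,t)\le w(s/t)$. If
$k(s,t)>0$, a diagonal similarity makes both factors positive.
Lemma~\ref{lem:cover} applies with $x=e_2$ and $x'=e_1$, and
\[
 \frac{a_1}{a_2}=\frac{k(s,t)}{(K_t)_{11}(K_s)_{22}},\qquad
 \frac{b_1}{b_2}=\frac{k(s,t)}{(1-(K_t)_{11})(1-(K_s)_{22})}.
\]
One of the two exponents in that lemma is at most one, so \eqref{eq:unit}
proves the claim. It also gives
$|k(s,t)k(t,s)|=|k(s,s)k(t,t)|\le1$. Together these imply
\[
 k(s,t)+k(t,s)\le s/t+t/s.
\]
Integration yields $g_\mu(A)_{12}g_\mu(A)_{21}\le R^2$. Hence, if $a>R$ and
$f=a+g_\mu$, every principal minor of order two of $f(A)$ is positive.

The function $f^\#(z)=1/f(1/z)$ is again a complete Bernstein function; see
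\cite[proof of Corollary~2.6]{X}. It is bounded. Since $M_{-1}=f'(0+)$ and
$M_1=\lim_{z\to\infty}z^2f'(z)$, its parameters satisfy
\[
 R^\#=\frac R{a(a+M_0)}<\frac1{a+M_0}=a^\#.
\]
Thus $f(A)^{-1}=f^\#(A^{-1})$ also has positive principal minors of order
two. Jacobi's identity and \eqref{eq:outer} give $f(A)\in\mathcal P_5$. So
$c_5\le1$.

For the reverse inequality, use \eqref{eq:plus} in order five with $j=4$,
$U=V'=1$, $V=s^2$, and $U'=s$. If $\mu=\delta_t+\delta_{1/t}$, then
$R=t+1/t$ and
\[
 \int K(s)[\{1,4\}]\,\mu(ds)=\begin{pmatrix}1&R-1\\R-1&1\end{pmatrix}.
\]
By \eqref{eq:limit}, preservation requires $a\ge R-2$. Let $t\to\infty$.
\end{proof}

\section{A linear lower bound}

\begin{proposition}\label{prop:lower}
For every $n\ge4$, we have $c_n\ge n/200$.
\end{proposition}

\begin{proof}
Put $j=\lfloor n/4\rfloor$ and $\tau=1/(2j)$, and let $\mu$ have mass $1/2$
at each of $e^{\tau},e^{-\tau}$. Since $r\le2j$, we have $R\le\cosh1$. On
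the two-dimensional space $L^2(\mu)$, let $S$ be multiplication by $s$ and
let $\Pi$ be the orthogonal projection onto the constants. For $a>0$, put
\[
 T=\Bigl(I-\frac\Pi{a+1}\Bigr)S,\qquad W=T^{-j}S^{-j}T^jS^j.
\]
As a product of two positive definite matrices, $T$ has positive
eigenvalues. Also
\[
 \det S=1,\qquad\det T=\frac a{a+1},\qquad
 \det(TS-ST)=\frac{\sinh^2\tau}{(a+1)^2}.
\]
If $X$ has order two and eigenvalues $\lambda_1,\lambda_2>0$, then
$X^j=\sigma X+\sigma'I$ with
$\sigma=\sum_{i=0}^{j-1}\lambda_1^i\lambda_2^{j-1-i}\ge j(\det X)^{(j-1)/2}$.
It follows that
\[
 2-\tr W=\det(W-I)=\frac{\det(T^jS^j-S^jT^j)}{(\det T)^j}
 \ge\frac{j^4\sinh^2\tau}{a(a+1)}\ge\frac{j^2}{4a(a+1)}.
\]
The last expression equals $4$ at $a_0=(\sqrt{1+j^2/4}-1)/2$, while $W\to I$
as $a\to\infty$. Fix $a\ge a_0$ with $\tr W=-2$. Since $\det W=1$, there is
$V_1\ne0$ with $WV_1=-V_1$.

Apply the $4j$ letters of $W$ in turn to obtain
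$V_2,\ldots,V_{4j+1}=-V_1$. Thus $V_{i+1}=S_i^{\pm1}V_i$ with
$S_i\in\{S,T\}$. Define a cyclic pencil of order $4j$, and vector functions
$Y,Z$ on the support of $\mu$, by
\[
 (u_i,v_i,Z_i,Y_i)=
 \begin{cases}
 (1,s,V_i,-V_{i+1})&\text{for the exponent }1,\\
 (s,1,V_{i+1},-V_i)&\text{for the exponent }-1.
 \end{cases}
\]
Then $Y_i=-S_iZ_i$, and $FZ-EY=\sum_i(V_ie_i-V_{i+1}e_{i+1})=0$. Put
$x=Y+sZ$ and $J=\{i:S_i=T\}$. We have $x_i=0$ off $J$ and
$x_i=\Pi SZ_i/(a+1)$ on $J$, so $x$ is a constant vector. The identity
$(F+sE)Y=Fx$ gives $Y=K(s)x$; in particular $x\ne0$. For $i\in J$,
\[
 \int Y_i\,d\mu=x_i-(a+1)x_i=-ax_i.
\]
Therefore $(aI+\int K\,d\mu)[J]$ is singular.

Suppose that $a'+g_\mu$ preserves $\Pn$. It then preserves
$\mathcal P_{4j}$. If $a'<a$, then \eqref{eq:limit} would make
$aI+\int K\,d\mu$ a P-matrix. Hence $a'\ge a_0$. Finally,
$a_0\ge0.059j$ and $j\ge n/7$, so $c_n\ge a_0/\cosh1\ge n/200$.
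\end{proof}

\section{Cycle products and subharmonic functions}

Let $n\ge4$. Following \cite[Section~12]{X}, associate with $A\in\Pn$ the
nonnegative matrix
\begin{equation}\label{eq:H}
 H_{ij}=\sup_{s>0}|K_s(A)_{ij}|\,w(s)^{-r}.
\end{equation}
Xie proved that its cycle products are bounded in terms of $n$. Cycle
estimates for a single matrix appear in \cite{Rump} and
\cite[Corollary~8]{LS}. The next bound depends only on the length of the
cycle.

\begin{proposition}\label{prop:cycle}
The product of the entries of $H$ along a simple cycle of length $m$ is at
most $(e^9\sqrt m)^m$.
\end{proposition}

The case $m=1$ follows from \eqref{eq:unit}. Fix a cycle with vertex set $J$
of size $m\ge2$. It suffices to prove the bound with a fixed parameter $s$
on each edge. By continuity we may then assume that all entries of $A$ are
nonzero.

In this section put $p(x)=\det(A+xI)$ and $\kappa(x)=xp'(x)/p(x)$. The
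number $\kappa(x)$ is the mean of an integer random variable whose
probabilities are proportional to the terms of $p(x)$, and $d\kappa/d\log x$
is its variance. Thus $\kappa$ increases from $0$ to $n$. Define $x_\pm$ by
$\kappa(x_-)=1$ and $\kappa(x_+)=n-1$, and put
\[
 \widetilde p(x)=
 \begin{cases}
 p(x_-)\,x/x_-,&x<x_-,\\
 p(x),&x_-\le x\le x_+,\\
 p(x_+)(x/x_+)^{n-1},&x>x_+.
 \end{cases}
\]
Convexity of $\log p$ in $\log x$ gives $\widetilde p\le p$. Normalize the
distributional Laplacian so that $\Delta\log|z|=\delta_0$ in $\mathbb C$.
Away from $0$ and $\infty$,
\[
 \Delta\log\widetilde p(|z|)=\omega,\qquad
 \omega=d\kappa(|z|)\,\frac{d\arg z}{2\pi}\ \text{ restricted to }\
 \Omega=\{x_-\le|z|\le x_+\}.
\]
The measure $\omega$ has bounded density and total mass $n-2$.

\begin{lemma}\label{lem:transitive}
Put $B=2\sqrt{em}$. For distinct $i,j\in J$ there are continuous functions
$u_{ij}$ from the Riemann sphere to $[-\infty,\infty)$, finite at $\infty$,
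such that
\[
 \Delta u_{ij}\ge-\omega,\qquad |K_s(A)_{ij}|\le Be^{u_{ij}(s)}\quad(s>0).
\]
With the convention $u_{ii}=0$, they satisfy $u_{ij}+u_{jk}\le u_{ik}$ on
$\Omega$.
\end{lemma}

\begin{proof}
For $Z=\diag(z_1,\ldots,z_n)$, put $P=\det(A+Z)$ and $L=\adj(A+Z)Z$. These
are affine in each variable, and $L_{ii}$ is a sum of terms of $P$. For
$i\ne j$, every term of $L_{ij}$ has degree between $1$ and $n-1$, and the
top term is $-A_{ij}\prod_{l\ne i}z_l$. Put $\delta=m^{-1/2}$. Let
$\zeta_l$, $l\in J$, be independent and uniform on the circle
$|\zeta_l-1|=\delta$, and let $\zeta_l=1$ for $l\notin J$. Define
\[
 \rho_{ij}(z)=\E\log|L_{ij}(z\zeta)|,\qquad\text{and}\qquad
 u_{ij}=\rho_{ij}-\log\widetilde p(|z|)-\log B\quad\text{for }i\ne j.
\]
The function $\rho_{ij}$ is subharmonic. For $i\ne j$, the degree bounds show
that $u_{ij}$ extends subharmonically across $0$ and $\infty$, and is finite
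at $\infty$. Continuity follows from the continuity of Mahler measure on
polynomials of bounded degree~\cite{Boyd}. The submean inequality in each
variable gives
\[
 |K_s(A)_{ij}|=|L_{ij}(s,\ldots,s)|/p(s)\le Be^{u_{ij}(s)}.
\]

Let $i,k\ne j$. Fix $z$ and all $\zeta_l$ with $l\ne j$, and write
$L_{ik}=L^0+\zeta_jL^1$ and $P=P^0+\zeta_jP^1$. Differentiating
$(A+Z)^{-1}Z=L/P$ with respect to $z_j$ gives
\[
 L_{ij}L_{jk}=\zeta_j(L^0P^1-L^1P^0).
\]
By Jensen's formula, the mean of $\log|\zeta_j|$ is zero, and the mean of
$\log|L_{ik}|$ over $\zeta_j$ is
\[
 \log\max(|L^0+L^1|,\delta|L^1|)
 \ge\log\max(|L^0|,|L^1|)-\log(2/\delta).
\]
The coefficients of $P$ are positive and $\E|\zeta_l|\le(1+1/m)^{1/2}$.
Hence $\E(|P^0|+|P^1|)$ and $\E|L_{ii}|$ are at most $\sqrt e\,p(|z|)$.
Averaging over the remaining variables and using concavity of the logarithm,
we obtain
\[
 \rho_{ij}+\rho_{jk}\le\rho_{ik}+\log p(|z|)+\log B,\qquad
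 \rho_{ii}\le\log p(|z|)+\log B.
\]
Since $p=\widetilde p$ on $\Omega$, the last assertion follows.
\end{proof}

We next dominate the $u_{ij}$ by differences of potentials. The proof adapts
the bounded penalization of Lewy and Stampacchia~\cite{LewS} to an obstacle
system of the type used in optimal switching~\cite{EF}.

\begin{lemma}\label{lem:potential}
For $0<\eta<1$, there are continuous real functions $d_i$, $i\in J$, on the
sphere with
\[
 u_{ij}\le d_i-d_j+2,\qquad|\Delta(d_i-d_j)|\le(1+2\eta)\omega.
\]
\end{lemma}

\begin{proof}
For $\theta\in C(\Omega)$, let $\overline\theta$ be its mean with respect to
$\omega$, and put
\[
 G\theta(z)=\int\log|z-y|\,(\overline\theta-\theta(y))\,\omega(dy).
\]
Then $G\theta(\infty)=0$ and $\Delta G\theta=(\overline\theta-\theta)\omega$.
Since $\omega$ has bounded density and compact support, $G$ is a compact
operator into the continuous functions on the sphere. Choose $T$ with
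\[
 T\eta\ge2+4\|G\|+\max_{i\ne j}\bigl(|\sup u_{ij}|+|u_{ij}(\infty)|\bigr).
\]
For continuous $\theta_i:\Omega\to[0,1+\eta]$, set
\[
 d_i=G\theta_i+T\overline\theta_i,\qquad v_{ij}=u_{ij}+d_j-d_i.
\]
Let $\chi$ be continuous and nondecreasing, equal to $0$ on $[-\infty,1]$
and to $1+\eta$ on $[2,\infty)$. Schauder's theorem gives a tuple
$(\theta_i)$ such that
\[
 \theta_i=\chi\Bigl(\max_{j\ne i}v_{ij}\Bigr)\quad\text{on }\Omega
 \qquad(i\in J).
\]

Suppose that the maximum of all the $v_{ij}$ on the sphere exceeds $2$, and
fix a pair $(i,j)$ attaining it. At a maximum point $d_j-d_i>-u_{ij}$, so the
choice of $T$ gives $\overline\theta_j-\overline\theta_i\ge-\eta$. Therefore
\[
 \Delta v_{ij}\ge(\theta_i-\theta_j-1-\eta)\omega.
\]
At a maximum point in $\Omega$, Lemma~\ref{lem:transitive} gives
$v_{jk}\le v_{ik}-v_{ij}\le0$ for all $k\ne j$. At nearby points of $\Omega$
we thus have $\theta_i=1+\eta$ and $\theta_j=0$. It follows that $v_{ij}$ is
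subharmonic near each of its maximum points, whether in $\Omega$ or not. By
the maximum principle it is constant on the sphere. But then
$\theta_i=1+\eta$ and $\theta_j=0$ throughout $\Omega$, contrary to
$\overline\theta_j-\overline\theta_i\ge-\eta$.

Hence $v_{ij}\le2$ for all pairs. Evaluation at $\infty$ gives
$|\overline\theta_i-\overline\theta_j|\le\eta$, which proves the bound on the
Laplacians.
\end{proof}

\begin{lemma}\label{lem:oscillation}
If $h$ is real and continuous on the sphere and $|\Delta h|\le\omega$, then
\[
 |h(s)-h(t)|\le r\log(s/t)+5\qquad(s>t>0).
\]
\end{lemma}

\begin{proof}
Put $\ell=\log(s/t)$ and $\Gamma(z)=\log|(z-s)/(z-t)|-\ell/2$. The measure
$\Delta h$ has total mass zero, and $h$ differs from its logarithmic
potential by a constant. Thus, for every real $c$,
\begin{equation}\label{eq:green}
 |h(s)-h(t)|\le\int|\Gamma-c|\,d\omega.
\end{equation}
The mean of $\Gamma$ on $|z|=x$ is
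$\gamma(x)=\log(\max(x,s)/\max(x,t))-\ell/2$. It lies in $[-\ell/2,\ell/2]$,
and is nonincreasing and $1$-Lipschitz in $\log x$. The identity
\begin{equation}\label{eq:apollonius}
 \frac{|z-s|^2}{|z-t|^2}=\frac st+\frac{(s-t)(st-|z|^2)}{t|z-t|^2}
\end{equation}
shows that $\Gamma$ has the sign of $st-|z|^2$. So the mean of $|\Gamma|$ on
each circle is at most $\ell/2$. If $n$ is even, $\omega$ has mass $2r$, and
we take $c=0$.

Let $n=2r+3$. Split $\omega=\omega_-+\omega_0+\omega_+$ at the circles
$\kappa=r+1$ and $\kappa=r+2$. The three masses are $r,1,r$. Define $x_0$ by
$\kappa(x_0)=n/2$. On the middle annulus put $y=\kappa-r-1$. An integer
random variable of mean $\kappa$ has variance at least $y(1-y)$, so
\[
 \int\Bigl|\log\frac{|z|}{x_0}\Bigr|\,d\omega_0
 \le\int_0^1\Bigl|\log\frac y{1-y}\Bigr|\,dy=2\log2.
\]
Suppose that $x_0\le\sqrt{st}$; the other case is symmetric, because
$\Gamma(st/\overline z)=-\Gamma(z)$. Take $c=\max(0,\gamma(x_0)-\log2)$. For
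$|z|=x\le x_0$, \eqref{eq:apollonius} gives
\[
 \Gamma(z)\ge\Gamma(-x)\ge\max(0,\gamma(x)-\log2)\ge c.
\]
Hence $\omega_-$ contributes at most $r(\ell/2-c)$ to \eqref{eq:green}, and
$\omega_+$ contributes at most $r(\ell/2+c)$. On $|z|=x$, the function
$\log|z-s|-\log\max(x,s)$ has mean zero and is at most $\log2$, and likewise
with $t$ in place of $s$. The mean of $|\Gamma-\gamma(x)|$ is therefore at
most $4\log2$. So $\omega_0$ contributes at most $(4+2+1)\log2<5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
For distinct $i,j\in J$, the three lemmas give
\[
 \log|K_s(A)_{ij}|\le d_i(1)-d_j(1)+\log B+2+(1+2\eta)(r|\log s|+5).
\]
Sum this around the cycle, with the chosen parameter on each edge. The terms
$d_i(1)$ cancel. Let $\eta\to0$ and use $Be^7\le e^9\sqrt m$.
\end{proof}

Recall the classical scaling criterion: a nonnegative matrix whose simple
cycles have geometric means at most $b>0$ is similar, by a positive diagonal
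matrix, to one with entries at most $b$. A proof is included in
\cite[Section~12]{X}. Proposition~\ref{prop:cycle} therefore shows that
$B_n=e^9\sqrt n$ is admissible in the simultaneous scaling theorem
\cite[Theorem~2.10]{X}.

\section{Spectral radii and the linear upper bound}

Diagonal dominance would now give $c_n=O(n^{3/2})$. The stronger bounds for
short cycles remove the factor $\sqrt n$. Write $\rho(X)$ for the spectral
radius.

\begin{lemma}\label{lem:radius}
Let $X$ be a nonnegative matrix of order $n$ in which, for every $m$, each
simple cycle of length $m$ has product at most $m^{m/2}$. Then
$\rho(X)\le C_0n$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We start with a power sum estimate, proved by the Fej\'er kernel method;
compare \cite[Chapter~5]{Mont}. Let $Y\ge0$ have spectral radius $\rho>0$ and
eigenvalues $\lambda_i$, with $\sum|\lambda_i/\rho|^2\le g$. We claim that
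for every integer $k\ge2$,
\begin{equation}\label{eq:powersum}
 \tr Y^L\ge\rho^L/2\qquad\text{for some integer }L\in[k,5gk].
\end{equation}
Put $N=\lceil4g\rceil\le5g$ and $\Phi(z)=\sum_{j=1}^N(1-j/(N+1))z^j$. The
real part of $1+2\Phi$ is nonnegative on the closed unit disc, so Harnack's
inequality gives $\operatorname{Re}\Phi(z)\ge-|z|$ there. Since $\rho$ is an
eigenvalue and $\Phi(1)=N/2$,
\[
 \sum_{j=1}^N\Bigl(1-\frac j{N+1}\Bigr)\tr(Y/\rho)^{jk}
 \ge\frac N2-g\ge\frac N4.
\]
The weights sum to $N/2$, which proves \eqref{eq:powersum}.

Apply this first to $Y=(X_{ij}^2)$ with $k=2$, assuming $\rho(Y)>0$. After
diagonal scaling its entries are at most $n$, so Schur's inequality permits
$g=n^4/\rho(Y)^2$. A closed walk of length $L$ splits into simple cycles of
length at most $L$. Hence $\tr Y^L\le(nL)^L$, and
\[
 \rho(Y)\le\sqrt2\,nL\le15n^5/\rho(Y)^2.
\]
In all cases, then, $\rho(Y)<3n^{5/3}$. Choose a positive vector $v$ with
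$Yv\le3n^{5/3}v$. Scaling $X$ by $\diag(\sqrt{v_i})$ and using Schur's
inequality again gives
\begin{equation}\label{eq:schur}
 \sum_i|\lambda_i(X)|^2\le3n^{8/3}.
\end{equation}

Let $\tau_n$ be the supremum of $\max(1,\rho(X)/n)$ over the matrices in the
lemma. Scaling gives $\tau_n\le\sqrt n$. Let $n$ be large and
$\rho(X)\ge n$. By \eqref{eq:schur}, we may apply \eqref{eq:powersum} to $X$
with $g=3n^{2/3}$ and $k=\lceil n^{1/6}\rceil$. We obtain
$\tr X^L\ge\rho(X)^L/2$ with $n^{1/6}\le L\le30n^{5/6}$.

Put $q=\lceil n/2\rceil$. A uniformly random index set of size $q$ contains a
given closed walk of length $L$ with probability at least $((q-L)/n)^L$. Some
such set $J$ therefore satisfies
\[
 q\,\rho(X[J])^L\ge\tr X[J]^L\ge\frac12\Bigl(\frac{q-L}n\Bigr)^L\rho(X)^L.
\]
The submatrix $X[J]$ satisfies the same cycle bounds, so
\[
 \frac{\rho(X)}n\le(2q)^{1/L}\frac q{q-L}\,\tau_q
 \le\bigl(1+O(n^{-1/7})\bigr)\tau_q.
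\]
Thus $\tau_n\le(1+O(n^{-1/7}))\tau_{\lceil n/2\rceil}$. The errors have a
bounded sum under repeated halving, so $\tau_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
By Propositions~\ref{prop:small} and~\ref{prop:lower}, only the upper bound
remains. Let $R<\infty$. As in \cite[Section~13]{X}, the identity
$K_s(A)=K_{s/t}(A/t)$ allows us to dilate $\mu$ so that $M_r=M_{-r}=R$. For
$A\in\Pn$, \eqref{eq:H} then gives
\[
 |g_\mu(A)_{ij}|\le H_{ij}\int w(s)^r\,\mu(ds)\le2RH_{ij}.
\]
Proposition~\ref{prop:cycle} and Lemma~\ref{lem:radius} give
$\rho(H)\le e^9C_0n$. Every principal submatrix of $g_\mu(A)$ consequently
has spectral radius at most $CnR$, where $C=2e^9C_0$. For $a>CnR$, the
polynomial $\det(aI+g_\mu(A)[J])$ has no zero, and it is positive for large
$a$. Hence $aI+g_\mu(A)\in\Pn$.
\end{proof}

The last proof applies without change to a signed measure $\mu$, with the
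moments of $|\mu|$ in the definition of $R$. In each fixed order, the second
alternative of Theorem~\ref{thm:fixed} therefore contains preservers that
are not monotone.

\end{document}
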